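\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Sojourns of Stationary Gaussian Random Fields without Berman's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman's compound Poisson theorem for high sojourns of a stationary Gaussian process, and its recent extension to vector-valued fields, require the covariance to be $o(1/\ln\|h\|)$. We determine what happens when no rate of decay is imposed. For a class containing all fields whose spectral density is bounded outside a compact set, the usual local assumptions imply that the scaled sojourn time in $[0,T]^k$ is asymptotically compound Poisson with a random intensity. The jumps follow Berman's law, and the intensity is a multiple of an explicit exponential functional $Z_T$ of one scalar projection of the field. Hence the classical limit holds if and only if $Z_T\to1$ in probability. We also treat every continuous stationary Gaussian field whose covariance tends to zero, with no local assumption. Up to a common random shift, its highest excursions form asymptotically a Poisson process with conditionally independent shapes.
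\end{abstract}

\maketitle

\section{Introduction}

Consider a centered stationary Gaussian random field $X(t)$, $t\in\R^k$, with values in $\R^d$, continuous sample paths and covariance $R(h)=\E\{X(h)X(0)^\top\}$. Fix $b\in\R^d$ with at least one positive component and put $D_T=[0,T]^k$. We are interested in the law of the sojourn time
\[
L_u(T)=\bigl|\{t\in D_T:X(t)>ub\}\bigr|
\]
when both $u$ and $T$ are large.

If $T$ is fixed or grows slowly, an exceedance is a rare event. Extending Berman's theory \cite{Ber92}, D\k{e}bicki, Hashorva and Michna \cite{DHM} proved that then, under regular variation of $R(0)-R(h)$ at the origin,
\begin{equation}\label{tail}
\Pb\{\eta(u)L_u(T)>x\}\sim\B(x)\,T^k\eta(u)p_u,\qquad p_u=\Pb\{X(0)>ub\},\quad x\ge0 .
\end{equation}
Here $\eta$ is a scaling function, $\B$ is the Berman function and $\B(0)$ is the Pickands constant; see \cite{INS} for other functionals. Exceedances cease to be rare when $T=T_u$ satisfies
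\begin{equation}\label{level}
T_u^k\eta(u)p_u\to\vartheta\in(0,\infty),\qquad u\to\infty .
\end{equation}
In this regime $\eta(u)L_u(T_u)$ has a compound Poisson limit, provided that
\begin{equation}\label{berman}
\|R(h)\|\ln\|h\|\to0,\qquad\|h\|\to\infty .
\end{equation}
This is \cite[Thm 7.4.1]{Ber92} for $d=k=1$ and \cite[Rem 2.4(iii)]{DHM} in general.

Condition \eqref{berman} goes back to \cite{Ber64} and is the standard hypothesis for Gaussian extremes on large domains; see \cite{LLR83}, and \cite{BH} for recent work on Poisson limits. For scalar processes, weaker sufficient conditions were given in \cite{LLR78,Mit}. Mittal and Ylvisaker \cite{MY} showed that the rate is critical. If $R(h)\ln h$ has a finite positive limit, the maximum acquires an additional normal term, which corresponds to a lognormal intensity of exceedances \cite[Ch.~6]{LLR83}. If $R$ decays more slowly but regularly, the maximum is asymptotically normal; Li and Muirhead \cite{LM} recently relaxed the conditions for this. McCormick \cite{McC} recovered the Gumbel law by a random normalisation when the covariance is nearly constant over most lags. These results leave open what the limit is when the covariance decays slowly and irregularly, and exactly when the classical limit is valid.

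\textbf{Our contribution.} We prove the following.
\begin{enumerate}[(i)]
\item Under a hypothesis that allows arbitrarily slow and irregular decay of $R$, the sojourn time is asymptotically compound Poisson with an explicit random intensity (Theorem~\ref{T1}).
\item This gives a necessary and sufficient condition for the classical limit. It involves only one scalar projection of $X$, and in the critical range it is an averaged form of \eqref{berman} (Corollary~\ref{C1}).
\item The Poisson structure of the highest excursions needs neither a rate of decay nor any local assumption. It holds as soon as $R(h)\to0$ (Theorem~\ref{T2}).
\end{enumerate}
To our knowledge these results are new also for $d=k=1$.

The proofs use no blocking. For Theorem~\ref{T1} we compare two size-biased versions of the field and obtain a transport equation for a Laplace transform. One is Berman's \cite{Ber92}, and the other is the rooted measure of Gaussian multiplicative chaos, see e.g.\ \cite{Sha}. The random intensity plays the role that the derivative martingale has in \cite{LS}. For Theorem~\ref{T2} we raise one excursion while the others hardly move. Deducing Poisson statistics from an invariance property is an idea used in \cite{RA,BL}, and regression on the value at the maximiser underlies the exact tests of \cite{TLT}.

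\textbf{Notation.} Inequalities and quotients of vectors are taken coordinatewise, and $\mathbf 1=(1,\dots,1)^\top$. We write $\|\cdot\|$ for the Euclidean and operator norms, $|B|$ for Lebesgue measure, $\varphi_\Sigma$ for the $N(0,\Sigma)$ density and $\Rightarrow$ for convergence in law. A unit cube is a set $n+[0,1]^k$ with $n\in\mathbb Z^k$. Positive constants $c,C$ may change from line to line.

\textbf{Brief organisation of the paper.} The results are stated in Section~\ref{s2} and illustrated in Section~\ref{s3}. They are proved in Section~\ref{s4}. The Appendix lists the facts that we quote.

\section{Main Results}\label{s2}

Put $\Sigma=R(0)$ and $\Gamma(h)=\Sigma-R(h)$. We use three assumptions.
\begin{enumerate}
\item[(A0)] $X$ is centered and stationary with continuous sample paths, $\Sigma$ is nonsingular, and $R(h)\to0$ as $\|h\|\to\infty$.
\item[(A1)] The Savage condition $w:=\Sigma^{-1}b>0$ holds. There is $v(u)=(v_1(u),\dots,v_k(u))>0$, with $v_i$ regularly varying at infinity of index $2/\alpha_i$, $\alpha_i\in(0,2]$, such that $u^2\Gamma(s/v(u))\to V(s)$ uniformly on a ball around the origin, and $w^\top V(s)w>0$ for $s\ne0$.
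\item[(A2)] At least one of the following holds:
\begin{enumerate}[(a)]
\item $X$ has a matrix spectral density $f$ with $\int_{\R^k}\|f(\lambda)\|\min\{\|\lambda\|^2,\ln_+\|f(\lambda)\|\}\,d\lambda<\infty$;
\item $\ln\|h\|\,\sup_{\|s\|\le1}\|R(h+s)-R(h)\|\to0$ as $\|h\|\to\infty$.
\end{enumerate}
\end{enumerate}
Assumption (A1) is the local hypothesis of \cite{DHM}. The function $V$ extends to $\R^k$, and there is a continuous centered Gaussian field $Y$ with covariance $V(s)+V(-s')-V(s-s')$; see the Appendix. Let $E$ be a vector of $d$ independent unit exponential variables, independent of $Y$, and set
\[
\eta(u)=\prod_{i=1}^kv_i(u),\qquad
\J=\bigl|\{s\in\R^k:Y(s)-V(s)w+E/w>0\}\bigr|,\qquad
\B(x)=\E\{\J^{-1}\I(\J>x)\}.
\]
Let $\mathcal C(\cdot)$ be a compound Poisson process, independent of $X$, with rate $\B(0)$ and jump survival function $\B(x)/\B(0)$. The classical limit under \eqref{level} and \eqref{berman} is $\mathcal C(\vartheta)$.

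Put $q=b^\top\Sigma^{-1}b$. The scalar field $\chi=w^\top X/\sqrt q$ has unit variance and correlation $\rho(h)=w^\top R(h)w/q$. Define
\begin{equation}\label{ZT}
\beta_T=\sqrt{2k\ln T},\qquad Z_T=\frac2{T^{2k}}\int_{D_T}e^{\beta_T\chi(t)}\,dt .
\end{equation}

\begin{theorem}\label{T1}
Assume \textup{(A0)--(A2)} and let $T=T_u$ satisfy \eqref{level}. As $u\to\infty$, the Prokhorov distance between the laws of
\[
\bigl(\eta(u)L_u(T),\,Z_T\bigr)\qquad\text{and}\qquad\bigl(\mathcal C(\vartheta Z_T),\,Z_T\bigr)
\]
tends to zero, and
\begin{equation}\label{void}
\Pb\{\text{there is no }t\in D_T\text{ with }X(t)>ub\}-\E\, e^{-\vartheta\B(0)Z_T}\to0 .
\end{equation}
The variables $Z_T$ are tight, and each of their limit laws has mean at most one.
\end{theorem}

\begin{corollary}\label{C1}
Under the assumptions of Theorem~\ref{T1} the following are equivalent as $u\to\infty$:
\begin{enumerate}[(i)]
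\item $\eta(u)L_u(T)\Rightarrow\mathcal C(\vartheta)$;
\item $\Pb\{\exists\,t\in D_T:X(t)>ub\}\to1-e^{-\vartheta\B(0)}$;
\item $Z_T\to1$ in probability.
\end{enumerate}
If $\rho(h)=O(1/\ln\|h\|)$, they are also equivalent to
\begin{equation}\label{mean}
\frac{\ln T}{T^{2k}}\int_{D_T}\int_{D_T}|\rho(t-t')|\,dt\,dt'\to0 .
\end{equation}
\end{corollary}

If $Z_T\to0$, the field does not reach the level given by \eqref{level}, and its highest excursions occur at a lower level, which may be random. Our second theorem describes them in all cases, under (A0) alone.

Let $g:\R^d\to\R$ be Lipschitz, positively homogeneous of degree one and positive somewhere. Put
\[
\xi(t)=g(X(t)),\qquad q_g=\min\{x^\top\Sigma^{-1}x:g(x)\ge1\},\qquad a_T=\sqrt{q_g}\,\beta_T .
\]
For $b>0$ and $g(x)=\min_ix_i/b_i$ we have $\{\xi>u\}=\{X>ub\}$. Norms and order statistics are other admissible choices of $g$.

Define the \emph{peaks} $t_1,t_2,\dots$ recursively: $t_j$ maximises $\xi$ among the points of $D_T$ at distance at least $\ln T$ from $t_1,\dots,t_{j-1}$, with ties broken lexicographically. Let $M_j=\xi(t_j)$. For an arbitrary normalisation $\eta_T>0$, the \emph{sojourn profile} of the $j$th peak is
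\[
\ell_j(y)=\eta_T\bigl|\{t\in D_T:\|t-t_j\|<\tfrac12\ln T,\ \xi(t)>M_j-y/a_T\}\bigr|,\qquad y>0 .
\]
Profiles belong to the space of nondecreasing left-continuous maps $(0,\infty)\to[0,\infty]$. By Helly's theorem this space is compact for the metric $\int_0^\infty e^{-y}|\arctan\ell(y)-\arctan\ell'(y)|\,dy$. We call $m_j=(t_j/T,\ell_j)$ the \emph{mark} of the peak. Let $P_1<P_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$.

\begin{theorem}\label{T2}
Assume \textup{(A0)} and let $y_T$ be arbitrary real levels. Every sequence $T\to\infty$ has a subsequence along which, in the sense of finite-dimensional distributions,
\begin{equation}\label{ppp}
\bigl(a_T(M_j-M_{j+1}),\ a_T(M_j-y_T),\ m_j\bigr)_{j\ge1}\Rightarrow
\bigl(\ln(P_{j+1}/P_j),\ S-\ln P_j,\ m_j^*\bigr)_{j\ge1}.
\end{equation}
Here $S\in[-\infty,\infty]$ is random. There is a random probability measure $\nu$ such that, given $(S,\nu)$, the marks $m_j^*=(t_j^*,\ell_j^*)$ are independent with law $\nu$. The sequence $(P_j)$ is independent of $S$, $\nu$ and the marks. Along the same subsequence,
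\begin{align}
\eta_T|\{t\in D_T:\xi(t)>M_{K+1}\}|&\Rightarrow\sum_{j\le K}\ell_j^*(E_j),\qquad K\ge1,\label{self}\\
\eta_T|\{t\in D_T:\xi(t)>y_T\}|&\Rightarrow\sum_{j:\,P_j<e^S}\ell_j^*(S-\ln P_j)\qquad\text{if }S<\infty\text{ a.s.},\label{det}
\end{align}
in $[0,\infty]$, where the $E_j$ are unit exponential variables, independent of each other and of the marks.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The gaps $a_T(M_j-M_{j+1})$ converge without passing to a subsequence. Their limits are independent exponential variables with rates $j$, exactly as for independent observations. Given $(S,\nu)$, the limit in \eqref{det} is compound Poisson with intensity $e^S$.
\item We have $\E Z_T=2$, but half of this mean comes from values that the field does not attain. The same loss is known for the random energy model at its critical temperature \cite{BKL}.
\item Assumption (A2) is used only in Lemma~\ref{Lloc}. We do not know whether it can be omitted from Theorem~\ref{T1}. Theorem~\ref{T2} does not need it, but does not identify the law of $(S,\nu)$ in general.
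\end{enumerate}
\end{remark}

\section{Discussions and examples}\label{s3}

\noindent\textit{On Assumption \textup{(A2)}.} Part (a) holds for every spectral density that is bounded outside a compact set, and for every mean-square differentiable field with a spectral density. It does not restrict the number or the strength of the singularities of $f$ in a compact set. The covariance may therefore oscillate and decay arbitrarily slowly. Part (b) allows a singular spectrum. It holds under \eqref{berman}, when $R(h)\ln\|h\|$ has a finite limit, and for $d=k=1$ when $R$ is convex on $(0,\infty)$. Since \eqref{berman} implies \eqref{mean}, Corollary~\ref{C1} contains the compound Poisson theorem of \cite{DHM}.

\begin{example}[The classical limit with very slow decay]
Let $\chi$ and $\chi'$ be independent stationary Gaussian processes with covariances $e^{-|h|}$ and $1/(1+\ln(1+\ln(1+|h|)))$. Take $X=(\chi+\chi',\chi-\chi')^\top/\sqrt2$ and $b=(1,1)^\top$. Then (A0), (A1) and (A2)(b) hold with $v(u)=u^2$, and $w^\top X/\sqrt q=\chi$. By Corollary~\ref{C1} the classical limit is valid, although $\|R(h)\|\sim1/\ln\ln|h|$.
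\end{example}

\begin{example}[A Bessel intensity]
Let $d=k=b=1$, $a>0$ and
\[
R(h)=\frac{\cos h}{1+a^{-1}\ln(1+h^2)} .
\]
The function $1/(1+a^{-1}\ln(1+x))$ is completely monotone and vanishes at infinity. Hence $R$ is a smooth covariance with a spectral density, and (A0), (A1), (A2)(a) hold. Put $G_T(t)=2\beta_TT^{-1}\int_0^T\cos(t-s)X(s)\,ds$. Both $\Cov(G_T(t),\beta_TX(t'))$ and $\Cov(G_T(t),G_T(t'))$ equal $a\cos(t-t')+o(1)$, uniformly on $[0,T]^2$.

Let $Z'_T=T^{-1}\int_0^Te^{G_T(t)-a/2}dt$, and let $\widetilde Z_T$ be the truncation of $Z_T$ from Section~\ref{sC}. By \eqref{second} and exponential tilting, $\E\widetilde Z_T^2$, $\E\widetilde Z_TZ'_T$ and $\E (Z'_T)^2$ all tend to $I_0(a)$, where $I_0(x)=(2\pi)^{-1}\int_0^{2\pi}e^{x\cos t}dt$. So $Z_T-Z'_T\to0$ in probability. As $G_T$ is a linear combination of $\cos t$ and $\sin t$ whose coefficients converge to independent $N(0,a)$ variables,
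\[
\eta(u)L_u(T_u)\Rightarrow\mathcal C\bigl(\vartheta e^{-a/2}I_0(\sqrt{2aE_1})\bigr),
\]
with $E_1$ unit exponential and independent of $\mathcal C$.
\end{example}

\begin{example}[Smooth scalar fields]
Let $d=1$, $\Sigma=1$, $g(x)=x$, and suppose that (A0) holds and $X$ has $C^2$ paths. The matrix $\Lambda=-\nabla^2R(0)$ is positive definite because $R\to0$. Apply the proof of Lemma~\ref{Lgood}(b) also with the residual $X(s)-R(s-t)X(t)$ replaced by a small multiple of its Hessian in $s$. For bounded $s$ this gives
\[
X(t_j+s)/\beta_T\to R(s),\qquad\nabla^2X(t_j+s)/\beta_T\to\nabla^2R(s),
\]
uniformly in probability. By \eqref{BT}, with probability tending to one $t_j$ is not within distance one of $\partial D_T$, so $\nabla X(t_j)=0$. With $\eta_T=\beta_T^k$, Taylor's formula gives $\ell_j(y)\to c_\Lambda y^{k/2}$, where $c_\Lambda=|\{s:s^\top\Lambda s<2\}|$. Thus, however slowly $R$ decays,
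\[
\beta_T^k\,\bigl|\{t\in D_T:X(t)>M_{K+1}\}\bigr|\Rightarrow c_\Lambda\sum_{j\le K}E_j^{k/2},\qquad T\to\infty .
\]
\end{example}

\section{Proofs}\label{s4}

\subsection{Auxiliary lemmas}

The first two lemmas are stated under the assumptions of Theorem~\ref{T1}. We abbreviate $v=v(u)$, $\eta=\eta(u)$ and $N=[-1,1]^k$. If $\rho(h)=1$, then $\rho(nh)=1$ for all integers $n$. Therefore (A0) implies
\begin{equation}\label{sep}
\sup_{\|h\|\ge\delta}\rho(h)<1,\qquad\delta>0 .
\end{equation}
The residual field $\zeta(h)=X(h)-R(h)\Sigma^{-1}X(0)$ is independent of $X(0)$. Put $Y_u(s)=u\zeta(s/v)$. Its covariance converges to that of $Y$ by (F1) of the Appendix. Its increments have smaller variance than those of $uX(\cdot/v)$, so it is tight by (F2). Hence
\begin{equation}\label{tangent}
Y_u\Rightarrow Y\quad\text{locally uniformly}.
\end{equation}
The function $r_u(h)=u\sqrt{q(1-\rho(h))}$ is even and subadditive, and $r_u(s/v)$ is bounded for bounded $s$. Taking $\lceil v_i\rceil$ steps of length $1/v_i$ along the $i$th axis and using \eqref{sep}, we get $v_i\ge cu$.

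Let $\mathcal H$ be the closed linear span of the variables $X_j(t)$ in $L^2$. Given sets $H_u\subset\R^k$, call a bounded family $G_u\in\mathcal H$ \emph{local} if there are $\widetilde G_u\in\mathcal H$ with
\begin{equation}\label{local}
\E(G_u-\widetilde G_u)^2\to0,\qquad u\sup_{h\notin H_u}\|\Cov(X(h),\widetilde G_u)\|\to0 .
\end{equation}
Finite linear combinations of local families with bounded coefficients are local.

\begin{lemma}\label{Lloc}
There are sets $H_u\supset N$, each a union of $e^{o(u^2)}$ unit cubes, for which the coordinates of $X(0)$ and of $Y_u(s)$ are local for every fixed $s$.
\end{lemma}

\begin{proof}
By (F1), $Y_u(s)-u(X(s/v)-X(0))\to0$ in $L^2$. It thus suffices to consider $G_u=X_j(0)$ and $G_u=u(X_j(s/v)-X_j(0))$.

Assume (A2)(a). For $\eps\in(0,1)$ consider the symmetric set
\[
K_u=\{\lambda:\ |\lambda_i|\le v_i(u^2)\text{ for all }i,\ \|f(\lambda)\|\le e^{\eps u^2}\}.
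\]
Obtain $\widetilde G_u$ by restricting the spectral integral of $G_u$ to $K_u$. As $v_i\ge cu$,
\[
\E(G_u-\widetilde G_u)^2\le C_s\int_{K_u^c}\min\{u^2,1+\|\lambda\|^2\}\|f(\lambda)\|\,d\lambda .
\]
By the truncation inequality for characteristic functions and (F1) with $u^2$ in place of $u$, the set $\{|\lambda_i|>v_i(u^2)\}$ has spectral mass $O(u^{-4})$. It contributes $O(u^{-2})$ to the integral. The rest of $K_u^c$ contributes at most
\[
\eps^{-1}\int_{\|f\|>e^{\eps u^2}}\bigl(1+\min\{\|\lambda\|^2,\ln\|f\|\}\bigr)\|f\|\,d\lambda ,
\]
which tends to zero. This remains true if $\eps=\eps_u\to0$ slowly enough.

Let $\widetilde R_u(h)=\int_{K_u}e^{\mathrm i\lambda^\top h}f(\lambda)\,d\lambda$. By Plancherel's theorem $\int\|\widetilde R_u\|^2\le Ce^{\eps_uu^2}$, and the Lipschitz constant of $\widetilde R_u$ is at most a power of $u$. Hence at most $u^Ce^{\eps_uu^2}$ unit cubes contain a point where $\|\widetilde R_u\|>u^{-3}$. Let $H_u$ consist of $N$, these cubes and their neighbours. Outside $H_u$ we have $\|\Cov(X(h),\widetilde G_u)\|\le2u^{-2}$ for large $u$.

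Assume (A2)(b). If $\eps_u\to0$ slowly enough, then $\sup_{\|s\|\le1}\|R(h+s)-R(h)\|=o(u^{-2})$ uniformly for $\|h\|\ge e^{\eps_uu^2}$. Take $H_u=[-n_u,n_u]^k$ with $n_u=\lceil e^{\eps_uu^2}+u\rceil$. For the increments, \eqref{local} holds with $\widetilde G_u=G_u$. For $G_u=X_j(0)$ take
\[
\widetilde G_u=\frac1n\sum_{l=1}^n\bigl(X_j(0)-X_j(le_1)\bigr),\qquad n=\lfloor u\rfloor,\quad e_1=(1,0,\dots,0).
\]
The first part of \eqref{local} follows from $R\to0$, and the second by telescoping.
\end{proof}

For Borel sets $B\subset\R^k$ and $y\in\R$ define
\[
W^y(B)=\eta\,\bigl|\{t\in B:X(t)>ub+y\mathbf 1/u\}\bigr|,\qquad
Z(B)=\frac2{T^k}\int_Be^{uw^\top X(t)-qu^2/2}\,dt .
\]
By \eqref{level} and \eqref{savage},
\begin{equation}\label{kappa}
Z(B)=\kappa_u\,\eta\int_Be^{uw^\top(X(t)-ub)}\,dt,\qquad\kappa_u=\frac{2e^{qu^2/2}}{T^k\eta}\sim Cu^{-d}.
\end{equation}
Let $\Pb_x$ be the law of $\zeta+R(\cdot)\Sigma^{-1}(ub+x)$, that is, of $X$ given $X(0)=ub+x$.

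\begin{lemma}\label{Lnear}
Fix $x,z\in\R^d$ and $y\in\R$.
\begin{enumerate}[(i)]
\item If $w^\top x>0$, then $Z(N)\to\infty$ in $\Pb_x$-probability.
\item If $w^\top x<0$, then $Z(H_u)+W^y(H_u)\to0$ in $\Pb_x$-probability.
\item $Z(H_u)\to0$ in $\Pb_{z/u}$-probability, and
\[
\lim_{l\to\infty}\limsup_{u\to\infty}\Pb_{z/u}\bigl\{W^0(H_u)\ne W^0([-l,l]^k/v)\bigr\}=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The following estimates are uniform for bounded $x$. Under $\Pb_x$,
\[
w^\top(X(h)-ub)=w^\top\zeta(h)-uq(1-\rho(h))+O(1).
\]
By \eqref{BT} and a union bound over the cubes, $u^{-1}\sup_{H_u}|w^\top\zeta|\to0$ in probability. By \eqref{sep}, with probability tending to one $w^\top(X-ub)\le-cu$ on $H_u\setminus N$. This set then contributes nothing to $W^y$ and $o(1)$ to $Z$.

On $N$ write $uw^\top(X(h)-ub)=uw^\top x+\Delta(h)$, where
\[
\Delta(h)=uw^\top\zeta(h)-r_u(h)^2-uw^\top\Gamma(h)\Sigma^{-1}x .
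\]
The last term is $O(r_u(h))$ by the Cauchy--Schwarz inequality, and $\Var(uw^\top\zeta(h))\le2r_u(h)^2$. Consider the nonempty cells $Q_n=N\cap((n+[0,1]^k)/v)$, $n\in\mathbb Z^k$, and put $r_{u,n}=\inf_{Q_n}r_u$. Subadditivity gives $r_u\le r_{u,n}+C$ on $Q_n$. Dudley's bound and (F2) give $\E\sup_{Q_n}uw^\top\zeta\le C$. By \eqref{conc},
\[
\E_x\sup_{Q_n}e^{\Delta/2}\le C\exp\bigl(\tfrac14r_{u,n}^2-\tfrac12r_{u,n}^2+Cr_{u,n}\bigr)\le Ce^{-r_{u,n}^2/8}.
\]
By (F3) and \eqref{sep}, $r_{u,n}^2\ge c\min\{\|n\|^c,u^2\}$ for large $\|n\|$, and there are $O(\eta)$ cells. Hence the sum of these expectations over all cells is bounded, and
\begin{equation}\label{cells}
\lim_{l\to\infty}\limsup_{u\to\infty}\sum_{\|n\|\ge l}\E_x\sup_{Q_n}e^{\Delta/2}=0 .
\end{equation}
It follows that $\sup_N\Delta$ and $\eta\int_Ne^\Delta\le(\sum_n\sup_{Q_n}e^{\Delta/2})^2$ are bounded in probability. So is $\inf_{Q_0}\Delta$, by \eqref{tangent}. By \eqref{kappa}, $\ln Z(N)-uw^\top x+d\ln u$ is therefore bounded in probability, which proves the claims on $Z$.

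A point $h\in N$ counted by $W^y$ satisfies $\Delta(h)>yw^\top\mathbf 1-uw^\top x$. In case (ii) the right side tends to infinity. In case (iii) it equals $-w^\top z$, and we apply \eqref{cells} and Markov's inequality.
\end{proof}

The last lemma is needed for Theorem~\ref{T2} and uses only (A0). Replacing $X$ by $\Sigma^{-1/2}X$ and $g$ by $\sqrt{q_g}\,g(\Sigma^{1/2}\cdot)$ leaves $a_T\xi$ unchanged. So in that theorem we may assume
\begin{equation}\label{norm}
\Sigma=I,\qquad g(x)\le\|x\|,\qquad g(\theta)=1\text{ for a unit vector }\theta,\qquad a_T=\beta_T=:\beta .
\end{equation}
Fix $A\ge1$ such that $\|R(h)\|\le1/2$ for $\|h\|\ge A$.

\begin{lemma}\label{Lgood}
Assume \textup{(A0)} and \eqref{norm}, and fix $K$. There are $\eps_T\to0$ such that with probability tending to one:
\begin{enumerate}[(a)]
\item no $s,t\in D_T$ with $A\le\|s-t\|\le T^{1/20}$ satisfy $\min\{\|X(s)\|,\|X(t)\|\}\ge0.9\beta$;
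\item $\|X(t)\|^2+\|X(s)-R(s-t)X(t)\|^2\le(1+\eps_T)^2\beta^2$ whenever $t\in D_T$ and $\|s-t\|\le A$;
\item $M_{K+1}\ge(1-\eps_T)\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\|s-t\|\ge A$ the covariance matrix of $(X(s),X(t))$ has norm at most $3/2$. By \eqref{BT}, a given pair of unit cubes contains such points with probability at most $e^{-(0.54-o(1))\beta^2}=T^{-1.08k+o(1)}$. There are $O(T^{1.05k})$ pairs to consider.

(b) The vector $(X(t),X(s)-R(s-t)X(t))$ has covariance at most the identity. By \eqref{BT}, (b) fails with probability at most $CT^k\exp(-((1+\eps_T)\beta-C)^2/2)$. This tends to zero if $\eps_T\beta\to\infty$.

(c) Choose $K+1$ subcubes of $D_T$ whose sides and mutual distances are at least $T/(2K+2)$. Given $\delta\in(0,1)$, take a lattice so sparse that $\|R\|\le\delta$ at its nonzero points. Compare $\theta^\top X$ on this lattice with equicorrelated variables by Slepian's inequality. With probability tending to one, each subcube then contains a point where $\theta^\top X\ge(1-\delta)\beta$. By (b), at such a point $\|X-\beta\theta\|\le3\sqrt\delta\beta$, so $\xi\ge(1-C\sqrt\delta)\beta$. Since $K$ balls of radius $\ln T$ miss one of the subcubes, $M_{K+1}\ge(1-C\sqrt\delta)\beta$. Now let $\delta\to0$ slowly.
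\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Write $W^y=W^y(D_T)$, $W=W^0=\eta L_u(T)$ and $Z=Z(D_T)$. By \eqref{kappa}, $\sqrt q\,u-\beta_T\to0$. Since the $L^1$ distance of two unit normal densities is at most the distance of their means, $\E|Z-Z_T|\le2|\sqrt q\,u-\beta_T|\to0$. So we may work with $Z$.

The pair $(W,Z)$ has bounded mean. Pass to a subsequence along which it converges in law, to $(W_*,Z_*)$ say. Fix $\sigma,\tau>0$. We shall prove
\begin{equation}\label{key}
\E\{W_*e^{-\sigma W_*-\tau Z_*}\}=\vartheta\,\E\{e^{-\sigma\J}\}\,A_*,\qquad A_*:=\E\{Z_*e^{-\sigma W_*-\tau Z_*}\}.
\end{equation}

\medskip\noindent\textit{Two size-biasing identities.}
Let $U$ be uniform on $D_T$ and independent of the field. From now on $\E_x$ also integrates over $U$. Put $F=(D_T-U)\setminus H_u$ and
\[
\Phi^y=e^{-\sigma W^y(D_T-U)-\tau Z(D_T-U)},\qquad\Psi^y=e^{-\sigma W^y(F)-\tau Z(F)} .
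\]
Note that $e^{uw^\top(ub+x)-qu^2/2}\varphi_\Sigma(ub+x)=\varphi_\Sigma(x)$. Fubini's theorem and stationarity give
\begin{align}
A_u(y):=\E\{Ze^{-\sigma W^y-\tau Z}\}&=2\int\E_x\Phi^y\,\varphi_\Sigma(x)\,dx,\label{palmZ}\\
\E\{We^{-\sigma W-\tau Z}\}&=T^k\eta p_u\int\E_{z/u}\Phi^0\,\pi_u(dz),\label{palmW}
\end{align}
where $\pi_u$ is the law of $u(X(0)-ub)$ given $X(0)>ub$. We have $A_u(0)\to A_*$. Also $|A_u(y)-A_u(0)|\le(\sigma/\tau)\E|W^y-W|$, so by \eqref{savage}
\begin{equation}\label{Acont}
\limsup_{u\to\infty}|A_u(y)-A_*|\le C|y|,\qquad|y|\le1 .
\end{equation}
With probability tending to one $N\subset D_T-U$. Lemma~\ref{Lnear}(i),(ii) and dominated convergence therefore turn \eqref{palmZ} into
\begin{equation}\label{half}
A_u(y)=\int_{w^\top x<0}\E_x\Psi^y\;2\varphi_\Sigma(x)\,dx+o(1).
\end{equation}
The last integral is taken against a probability density. In particular $A_*\le1$, and letting $\sigma,\tau\downarrow0$ gives $\E Z_*\le1$.

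\medskip\noindent\textit{Local shifts do not affect the distant field.}
Let $x_u$ be bounded, let $G_u$ be local, and put $h_u=\Cov(X(\cdot),G_u)$. We claim that
\begin{equation}\label{shift}
\E_{x_u}\Psi^0(X+h_u)\to A_* .
\end{equation}
Take $\widetilde G_u$ as in \eqref{local}, and let $\widetilde X_u$ be the vector of the approximants of the coordinates of $X(0)$. Since $\Cov(X(0),\widetilde X_u)\to\Sigma$, we can add to $\widetilde G_u$ a term $c_u^\top\widetilde X_u$ with $c_u\to0$ so that $G_u-\widetilde G_u$ becomes orthogonal to $X(0)$. This preserves \eqref{local}.

Put $\widetilde h_u=\Cov(X(\cdot),\widetilde G_u)$. Then $h_u-\widetilde h_u$ is a Cameron--Martin vector of $\zeta$ whose norm tends to zero. So under $\Pb_{x_u}$ the total variation distance between the laws of $X+h_u$ and $X+\widetilde h_u$ tends to zero. On $F$ we have $\widetilde h_u=o(1/u)$ uniformly. Adding $\widetilde h_u$ thus multiplies $Z(F)$ by $1+o(1)$ and moves the threshold in $W^y(F)$ by $o(1/u)$. As $\Psi^y$ increases with $y$, for every $\eps>0$
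\begin{equation}\label{sand}
\E_{x_u}\Psi^{y-\eps}-o(1)\le\E_{x_u}\Psi^y(X+h_u)\le\E_{x_u}\Psi^{y+\eps}+o(1).
\end{equation}
For $G_u=(x-x_u)^\top\Sigma^{-1}X(0)$ the middle term is $\E_x\Psi^y$. Integrating over $x$ as in \eqref{half}, we find
\[
A_u(-2\eps)-o(1)\le\E_{x_u}\Psi^{-\eps}\le\E_{x_u}\Psi^{\eps}\le A_u(2\eps)+o(1).
\]
Insert this in \eqref{sand} with $y=0$ and a general $G_u$. Then \eqref{shift} follows from \eqref{Acont} as $\eps\downarrow0$.

\medskip\noindent\textit{The excursion at the origin.}
Fix $z$ and let $G_u=\sum_{i\le n}c_i^\top Y_u(s_i)$ with fixed $c_i,s_i$. By the Cameron--Martin formula, Lemma~\ref{Lloc} and \eqref{shift},
\[
\E_{z/u}\{e^{G_u}\Psi^0\}=e^{\Var(G_u)/2}\,\E_{z/u}\Psi^0(X+h_u)\to A_*\,\E\, e^{\sum_ic_i^\top Y(s_i)} .
\]
The measures $\E_{z/u}\{\Psi^0\,\I(Y_u\in\cdot)\}$ are tight by \eqref{tangent}. Hence they converge weakly to $A_*$ times the law of $Y$. Under $\Pb_{z/u}$,
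\[
u(X(s/v)-ub)=Y_u(s)-V(s)w+z+o(1)
\]
locally uniformly in $s$. By Fubini's theorem, for almost every $z$ the set of $s$ where some coordinate of $Y(s)-V(s)w+z$ vanishes is almost surely null. For such $z$ the continuous mapping theorem applies to the sojourn time in $[-l,l]^k$. Letting $l\to\infty$ with the help of Lemma~\ref{Lnear}(iii), we obtain
\[
\E_{z/u}\Phi^0\to A_*\,\E\exp\bigl(-\sigma|\{s:Y(s)-V(s)w+z>0\}|\bigr).
\]
Since $\pi_u$ converges in total variation to the law of $E/w$, \eqref{palmW} now gives \eqref{key}.

\medskip\noindent\textit{The transport equation.}
Let $\mathcal L(\sigma,\tau)=\E\, e^{-\sigma W_*-\tau Z_*}$, and let $\psi(\sigma)=\E\{(1-e^{-\sigma\J})/\J\}$ be the Laplace exponent of $\mathcal C$. Identity \eqref{key} says that
\[
\partial_\sigma\mathcal L=\vartheta\psi'(\sigma)\,\partial_\tau\mathcal L\qquad\text{on }(0,\infty)^2 .
\]
So $\sigma'\mapsto\mathcal L(\sigma',\tau+\vartheta\psi(\sigma)-\vartheta\psi(\sigma'))$ is constant on $[0,\sigma]$, and
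\[
\mathcal L(\sigma,\tau)=\E\, e^{-(\tau+\vartheta\psi(\sigma))Z_*}.
\]
The right side is the limit of the Laplace transforms of $(\mathcal C(\vartheta Z_T),Z_T)$. As every sequence has a subsequence of the kind considered, the first assertion follows.

It remains to prove \eqref{void}. By path continuity, the event there is $\{W=0\}$. If $0<W\le\eps$, then either a unit cube inside $D_T$ has scaled sojourn time in $(0,\eps]$, or one of $O(T^{k-1})$ boundary cubes contains an exceedance. By (F4),
\[
\limsup_{u\to\infty}\Pb\{0<W\le\eps\}\le\vartheta(\B(0)-\B(\eps)),
\]
which tends to zero with $\eps$. Hence $\Pb\{W=0\}\to\Pb\{W_*=0\}=\E\, e^{-\vartheta\B(0)Z_*}$ along the subsequence. \qed

\subsection{Proof of Corollary~\ref{C1}}\label{sC}

By Theorem~\ref{T1}, (iii) implies (i) and (ii). Each of (i) and (ii) implies that every limit $Z_*$ satisfies $\E\, e^{-cZ_*}=e^{-c}$ for some $c>0$. As $\E Z_*\le1$, the equality case of Jensen's inequality gives $Z_*=1$.

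Now let $\rho(h)=O(1/\ln\|h\|)$ and write $\beta=\beta_T$. For $a\ge0$ define a random measure on $D_T$ by
\[
\mu_a(dt)=2T^{-2k}e^{\beta\chi(t)}\,\I(\chi(t)\le\beta+a/\beta)\,dt,
\]
and put $\widetilde Z_T=\mu_0(D_T)$, so that $\E\widetilde Z_T=1$. On a translate of $[0,1]^k/v$ the supremum of $\chi$ has mean $O(1/u)$ by (F2). Summing the Borell--TIS bound over $O(T^k\eta)$ such cells gives $\Pb\{\sup_{D_T}\chi>\beta+\beta^{-1/2}\}\le C\eta e^{-\sqrt\beta}\to0$. The points with $\beta<\chi\le\beta+\beta^{-1/2}$ contribute at most $\beta^{-1/2}$ to $\E Z_T$. Thus $Z_T-\widetilde Z_T\to0$ in probability.

Let $U,U'$ be independent and uniform on $D_T$, and put $\varrho=\rho(U-U')$. Exponential tilting gives
\[
\E\mu_a(D_T)^2=\E\bigl\{4e^{\beta^2\varrho}\,\Pb\{\max(N_1,N_2)\le a/\beta-\beta\varrho\mid\varrho\}\bigr\},
\]
where $N_1,N_2$ are standard normal with correlation $\varrho$. The tail bound for $N_1+N_2$ shows that the integrand is at most $4\exp(2a+\beta^2\varrho_+/(1+\varrho_+))$. The density of $U-U'$ is at most $e^{-\beta^2/2}$. Hence bounded lags contribute $o(1)$, by \eqref{sep} and dominated convergence. Lags of norm at most $\sqrt T$ with $\varrho\le1/8$ contribute $O(T^{-k/4})$. The variable $\Theta=\beta^2\varrho\,\I(\|U-U'\|>\sqrt T)$ is uniformly bounded, so
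\begin{equation}\label{second}
\E\mu_a(D_T)^2=\E\, e^{\Theta}+o(1).
\end{equation}
Condition \eqref{mean} is equivalent to $\E|\Theta|\to0$. It therefore implies $\Var\widetilde Z_T\to0$, and hence (iii).

Conversely, assume (iii), so that $\widetilde Z_T\to1$ in $L^1$. Put $F_t=\{t'\in D_T:\|t'-t\|>\sqrt T\}$ and $J_n=\E\int\mu_0(F_t)^n\mu_0(dt)$. The preceding computation shows $J_1=\E\, e^\Theta+o(1)$. Tilting by $e^{\beta\chi(t)-\beta^2/2}$ adds $\beta\rho(\cdot-t)$ to $\chi$. On $F_t$ this is at most $a/\beta$ in absolute value, for a fixed $a$. So $J_2\le2e^{2a}\E\mu_a(D_T)^2\le C$. For every $l>1$,
\[
J_1\le\E\{\widetilde Z_T\min(\widetilde Z_T,l)\}+J_2/l\le1+C/l+o(1).
\]
Thus $\E\, e^\Theta\le1+o(1)$. Positive definiteness gives $\E\varrho\ge0$, so $\E\Theta\ge-o(1)$. Therefore $\E\{e^\Theta-1-\Theta\}\to0$, and $\E|\Theta|\to0$ because $\Theta$ is bounded. \qed

\subsection{Proof of Theorem~\ref{T2}}

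Assume \eqref{norm}. Regard the first two coordinates in \eqref{ppp} as elements of $[-\infty,\infty]$. By compactness we can pass to a subsequence along which the left side converges in law, to $(d_j,z_j,m_j^*)_{j\ge1}$ say.

Fix $K$. For a permutation $\pi$ of $\{1,\dots,K\}$ put
\[
\omega_\pi=\bigl(x_1,\dots,x_K;\ m_{\pi(1)},\dots,m_{\pi(K)};\ \beta(M_{K+1}-y_T)\bigr),\qquad x_i=\beta(M_{\pi(i)}-M_{K+1}).
\]
Let $\omega$ be $\omega_\pi$ for an independent uniform $\pi$. It converges in law to a vector $\omega^*$ with first coordinates $x_1^*,\dots,x_K^*\in[0,\infty]$. Write $\omega\oplus x$ for the result of adding $x\in\R$ to the first coordinate.

Let $\phi\ge0$ be continuous on the compact state space, in which the $x_i$ range over $[-\infty,\infty]$. Suppose that for some $\eps>0$ either
\begin{enumerate}[(I)]
\item $\phi$ depends only on $x_1$ and vanishes for $x_1\le\eps$, or
\item $\phi$ vanishes when $\min_ix_i\le\eps$.
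\end{enumerate}
The main step is the inequality
\begin{equation}\label{lift}
\E\phi(\omega^*)\ge e^{-x}\,\E\phi(\omega^*\oplus x),\qquad x\in\R .
\end{equation}

\medskip\noindent\textit{Clusters.}
Consider a path satisfying (a)--(c) of Lemma~\ref{Lgood}. All error terms below are uniform over such paths. By (a), the set $\{t\in D_T:\|X(t)\|\ge0.9\beta\}$ splits into \emph{clusters} of diameter at most $A$, at mutual distances at least $T^{1/20}$. The \emph{height} of a cluster is the maximum of $\xi$ on it. Off the clusters $\xi<0.9\beta$. By (c), the first $K+1$ peaks lie in the $K+1$ highest clusters $C_1,\dots,C_{K+1}$, which have heights $M_j=(1+o(1))\beta$.

For any path and $j\le K$ define the probability density
\[
p_j(t;X)=\frac{e^{\|X(t)\|}\,\I(t\in B_j)}{\int_{B_j}e^{\|X(s)\|}\,ds},\qquad B_j=\{t\in D_T:\|t-t_j\|\le A\}.
\]
By (b) and (c), $X(s)=R(s-t_j)X(t_j)+o(\beta)$ on $B_j$. So for each $\delta>0$ we have $\|X\|\ge(1-\delta/2)\beta$ on a subset of $B_j$ of volume at least $c(\delta)>0$. Hence, if $\delta_T\to0$ slowly enough,
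\begin{equation}\label{core}
\int_{C_j^\circ}p_j(t;X)\,dt=1-o(1),\qquad C_j^\circ=\{t\in C_j:\|X(t)\|\ge(1-\delta_T)\beta\}.
\end{equation}

\medskip\noindent\textit{Raising one cluster.}
Put $\gamma=x/\beta^2$ and $X^t=X+\gamma R(\cdot-t)X(t)$. This map multiplies $X(t)$ by $1+\gamma$ and fixes the independent residual $X-R(\cdot-t)X(t)$. So for every deterministic $t$ and every measurable $G\ge0$,
\begin{equation}\label{jac}
\E\, G(X)=\E\{G(X^t)\,\mathcal D_t\},\qquad\mathcal D_t=(1+\gamma)^d\exp\bigl(-(\gamma+\gamma^2/2)\|X(t)\|^2\bigr).
\end{equation}
Let $t\in C_j^\circ$ with $j\le K$. Then $\mathcal D_t=e^{-x}+o(1)$ and $\sup\|X^t-X\|=O(1/\beta)$. On all clusters other than $C_j$ we have $X^t-X=o(1/\beta)$, because $R\to0$. For $s\in C_j$, (b) gives $R(s-t)X(t)=X(s)+o(\beta)$. Since $g$ is Lipschitz and homogeneous,
\[
g(X^t(s))=(1+\gamma)\xi(s)+o(1/\beta),\qquad s\in C_j .
\]
Thus $\beta\xi$ increases by $x+o(1)$ on the part of $C_j$ where $\xi\ge M_j-1$. Consequently the height of $C_j$ increases by $(x+o(1))/\beta$, and all other heights change by $o(1/\beta)$.

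The first $K+1$ peaks of $X^t$ again lie in the highest of the same clusters, ranked by their new heights. If one of $C_1,\dots,C_K$ is still among these, its mark changes by $o(1)$: its peak moves by at most $A$, and on bounded sets its new profile lies between two translates of the old one by $o(1)$. The ball of radius $A$ around the new peak of $C_j$ contains $C_j$ and meets no other cluster. By \eqref{core}, the density attached to this peak takes the value $(1+o(1))p_j(t;X)$ at $t$.

Define $G(X,t)=\frac1{K!}\sum_\pi p_{\pi(1)}(t;X)\,\phi(\omega_\pi(X))$. We claim that for $t\in C_j^\circ$
\begin{equation}\label{Gt}
G(X^t,t)\ge\frac1{K!}\sum_{\pi:\,\pi(1)=j}p_j(t;X)\bigl(\phi(\omega_\pi(X)\oplus x)-o(1)\bigr).
\end{equation}
This is clear if all the values of $\phi$ on the right vanish. Otherwise $\beta(M_j-M_{K+1})+x>\eps$. Then $C_j$ stays among the $K$ highest clusters. The new value of $M_{K+1}$ is the $K$th largest height of the other clusters, so it differs from the old one by $o(1/\beta)$. In case (I), \eqref{Gt} now follows from uniform continuity of $\phi$. In case (II) the whole set of the $K$ highest clusters is unchanged. Its labellings before and after the transformation correspond bijectively, and \eqref{Gt} follows in the same way.

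By \eqref{jac}, \eqref{Gt}, \eqref{core} and Lemma~\ref{Lgood},
\[
\E\phi(\omega)=\int_{D_T}\E\, G(X,t)\,dt=\E\int_{D_T}G(X^t,t)\,\mathcal D_t\,dt\ge e^{-x}\E\phi(\omega\oplus x)-o(1).
\]
This proves \eqref{lift}.

\medskip\noindent\textit{Identification of the limit.}
By regularity of measures, case (I) gives $\Pb\{x_1^*\in B\}\ge e^{-x}\Pb\{x_1^*+x\in B\}$ for Borel sets $B\subset(0,\infty]$. An atom of $x_1^*$ at zero would produce an atom at every $x>0$, which is impossible. Taking $B=\{\infty\}$ and $x<0$ excludes an atom at infinity. By symmetry, all $x_i^*$ lie in $(0,\infty)$ almost surely.

Case (II) likewise extends to Borel subsets of $\{\min_ix_i>0\}$. Let $x>0$ and let $\mathcal E$ be an event determined by the coordinates of $\omega^*$ other than $x_1^*$. Applying \eqref{lift} with $x$ and with $-x$, we get
\[
\Pb\{x_1^*>x,\ \mathcal E\}\ge e^{-x}\Pb\{\mathcal E\},\qquad\Pb\{\mathcal E\}\ge e^{x}\Pb\{x_1^*>x,\ \mathcal E\}.
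\]
So $x_1^*$ is unit exponential and independent of the other coordinates. By symmetry, $x_1^*,\dots,x_K^*$ are independent unit exponential variables, independent of the labelled marks and $z_{K+1}$.

The order statistics of such a sample are independent of the sorting permutation, which is uniform. Therefore $d_1,\dots,d_K$ are independent exponential variables with rates $1,\dots,K$, and they are independent of $(m_1^*,\dots,m_K^*,z_{K+1})$. Moreover, the law of the latter vector is invariant under permutations of the marks.

As $K$ is arbitrary, $(d_j)$ has the law of the logarithmic ratios of successive Poisson points. Hence the limits
\[
P_j=\lim_{K\to\infty}Ke^{-(d_j+\dots+d_K)},\qquad S=\lim_{K\to\infty}(z_{K+1}+\ln K)
\]
exist almost surely, $(P_j)$ is a unit rate Poisson process, $d_j=\ln(P_{j+1}/P_j)$ and $z_j=S-\ln P_j$. Independence and permutation invariance pass to the limit $K\to\infty$. So $(P_j)$ is independent of $(S,(m_j^*))$, and the marks are exchangeable given $S$. De Finetti's theorem provides $\nu$, and \eqref{ppp} is proved.

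On the event of Lemma~\ref{Lgood}, the left side of \eqref{self} equals $\sum_{i\le K}\ell_{\pi(i)}(x_i)$. If also $M_{K+1}\le y_T$, the left side of \eqref{det} is the sum of $\ell_j(\beta(M_j-y_T))$ over those $j\le K$ with $M_j>y_T$. When $S<\infty$ almost surely, the limiting probability of $\{M_{K+1}\le y_T\}$ tends to one as $K\to\infty$. The variables $x_i^*$ and $P_j$ have densities and are independent of the corresponding profiles, and $P_j$ is also independent of $S$. So the limiting profiles are almost surely evaluated at continuity points, and the continuous mapping theorem gives \eqref{self} and \eqref{det}. \qed

\section{Appendix}

By \eqref{sep}, Assumptions (A0) and (A1) imply the standing assumptions of \cite{DHM}. We use the following results from \cite[Lemmas 4.1 and 4.3, Thm 2.3 and its proof]{DHM}, where $[s]=\sum_i|s_i|^{\alpha_i}$.
\begin{enumerate}
\item[(F1)] $u^2\Gamma(s/v(u))$ converges locally uniformly on $\R^k$ to a continuous function $V$, and $V(s)+V(-s')-V(s-s')$ is the covariance of a centered Gaussian field with continuous paths.
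\item[(F2)] There is $\gamma_0>0$ such that for every $l$ and all large $u$, $u^2\|\Gamma(s/v(u))\|\le C_l\|s\|^{\gamma_0}$ whenever $\|s\|\le l$.
\item[(F3)] There are $c,\delta>0$ such that for all large $u$, $u^2w^\top\Gamma(s/v(u))w\ge c[s]^{1/2}$ whenever $[s]\ge1$ and $\|s/v(u)\|<\delta$.
\item[(F4)] $0<\J<\infty$ almost surely, $\B$ is finite, positive and continuous on $[0,\infty)$, and \eqref{tail} holds for $T=1$ and all $x\ge0$.
\end{enumerate}

Since $w>0$, dominated convergence shows that $\varphi_\Sigma(ub+z/u)/\varphi_\Sigma(ub)\to e^{-w^\top z}$ in $L^1(\{z>y\mathbf 1\})$ for each $y$. Hence $\pi_u$ converges in total variation to the law of $E/w$, and
\begin{equation}\label{savage}
\Pb\{X(0)>ub+y\mathbf 1/u\}\sim\frac{u^{-d}e^{-qu^2/2-yw^\top\mathbf 1}}{(2\pi)^{d/2}(\det\Sigma)^{1/2}\prod_iw_i}.
\end{equation}

Finally, let $G$ be a continuous centered real Gaussian field on a compact set, with variances at most $s_0^2$, and put $\bar m=\E\sup G$. Gaussian concentration (the Borell--TIS inequality) gives
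\begin{equation}\label{conc}
\E\, e^{a\sup G}\le e^{a\bar m+a^2s_0^2/2},\qquad\Pb\{\sup G>\bar m+a\}\le e^{-a^2/(2s_0^2)},\qquad a>0 .
\end{equation}
If $G$ is vector-valued with covariance matrices of norm at most $s_0^2$, an additional supremum over unit vectors yields
\begin{equation}\label{BT}
\Pb\{\sup\|G\|>\E\sup\|G\|+a\}\le e^{-a^2/(2s_0^2)} .
\end{equation}
In our applications of \eqref{BT} the expectations are bounded uniformly over unit cubes, by stationarity and path continuity. For the inequalities of Borell--TIS, Dudley and Slepian see \cite{AT}.

\end{document}
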